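\documentclass[11pt]{amsart}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\HH}{\mathcal{H}}
\DeclareMathOperator{\disc}{disc}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title{Polynomial Degree Bounds for the Fundamental Theorem of Algebra in the Positivstellensatz}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the cost of removing a root of a polynomial from a sums of squares certificate. Suppose that a system of polynomial inequalities has a Positivstellensatz refutation that uses a complex root of a monic polynomial of degree $M$. We show that it has a refutation without the root, whose degree is larger by a factor that is polynomial in $M$, linear in the degree of the coefficients, and independent of the number of variables. The construction of Lombardi, Perrucci and Roy loses a triply exponential factor in $M$ at this step. We prove the same bound for a real root whose existence follows from odd degree, from a nonpositive constant term, or from the signature of Hermite's quadratic form. All of these results rest on one identity: a positive semidefinite kernel of polynomial degree in two sets of $M$ variables that vanishes on the graph of every permutation of order greater than two.
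\end{abstract}

\maketitle

\section{Introduction}

Let $K$ be an ordered field and let $K[x]=K[x_1,\dots,x_n]$. Throughout, a sum of squares may have positive coefficients from $K$. A \emph{system} $\HH$ consists of three finite subsets $\HH_{\neq}$, $\HH_{\geq}$, $\HH_{=}$ of $K[x]$, whose elements are required to be nonzero, nonnegative and zero, respectively. By the Positivstellensatz of Krivine and Stengle \cite{Krivine,Stengle}, $\HH$ has no solution over the real closure of $K$ if and only if there is an identity
\begin{equation}\label{eq:incomp}
S+\sum_j h_jf_j^2+\sum_l u_lp_l=0.
\end{equation}
Here $S$ is a product of squares of elements of $\HH_{\neq}$, each $h_j$ is a positive constant times a product of elements of $\HH_{\geq}$, and $p_l\in\HH_{=}$. Empty products are allowed. Following \cite{LPR}, we call \eqref{eq:incomp} an \emph{incompatibility} of $\HH$. Its \emph{degree} is the largest degree of a summand.

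Arguments about real inequalities often introduce a root of an auxiliary polynomial
$$P(T)=T^M+c_{M-1}(x)T^{M-1}+\dots+c_0(x).$$
They produce an incompatibility in which the root is an additional variable, and this variable has to be removed afterwards. A procedure that does so is called a \emph{weak existence} in \cite{LPR}. For a real root of a polynomial of odd degree, it is an effective form of the descent that underlies the theorems of Artin--Schreier and Springer \cite{AS,Springer}.

Lombardi, Perrucci and Roy \cite{LPR} gave such procedures with explicit bounds. For the intermediate value theorem, their degrees grow by a factor that is doubly exponential in $M$. For the fundamental theorem of algebra they follow Laplace's proof, which passes through a polynomial of exponential degree, so the factor is triply exponential. These steps account for three of the five exponentials in their bound for Hilbert's 17th problem. With a view to improving them, Perrucci and Roy \cite{PR} refined a proof of Eisermann \cite{Eisermann} and showed that the fundamental theorem of algebra in degree $M$ needs the intermediate value theorem only up to degree $M^2$. This leaves the cost of the intermediate value theorem untouched, and it leads to the following problem.

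\begin{question}\label{q:main}
Can a root of $P$ be removed from an incompatibility at a cost that is polynomial in $M$?
\end{question}

The coefficients of $P$ may be independent variables. Hence a general bound that is exponential in the number of variables does not answer this question. We show that the answer is yes, with a bound that does not involve $n$ at all.

In what follows, $P$ is monic of degree $M\geq2$, its coefficients have degree at most $d$, and $d,D\geq1$. We write $M^{O(1)}$ for a quantity bounded by $M^c$, where $c$ is an absolute constant.

\begin{theorem}\label{thm:fta}
Let $\HH$ be a system in $K[x]$, and let $P$ have coefficients in $K[\mathrm i][x]$, where $\mathrm i^2=-1$. Suppose that the system
$$\HH,\qquad \re P(a+\mathrm ib)=0,\qquad \im P(a+\mathrm ib)=0$$
has an incompatibility of degree at most $D$ in $K[x,a,b]$. Then $\HH$ has an incompatibility of degree at most $M^{O(1)}dD$ in $K[x]$.
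\end{theorem}

For a real root, $\HH$ has to supply a reason for its existence. Let $s_0,s_1,\dots$ be the power sums of the roots of $P$. For $1\leq j\leq M$, let $H_j=\det(s_{k+l})_{0\leq k,l<j}$ be the leading principal minors of Hermite's matrix, and put $H_0=1$.

\begin{theorem}\label{thm:real}
Let $\HH$ be a system in $K[x]$, and let $P$ have coefficients in $K[x]$. Suppose that one of the following holds.
\begin{itemize}
\item[(i)] $M$ is odd, and the system $\HH$, $P(t)=0$ has an incompatibility of degree at most $D$.
\item[(ii)] $\HH$ contains the condition $P(0)\leq0$, and the system $\HH$, $P(t)=0$, $t\geq0$ has an incompatibility of degree at most $D$.
\item[(iii)] $\HH$ contains the condition $H_{j-1}H_j>0$ for more than $M/2$ indices $j$, and the system $\HH$, $P(t)=0$ has an incompatibility of degree at most $D$.
\end{itemize}
Then $\HH$ has an incompatibility of degree at most $M^{O(1)}dD$ in $K[x]$.
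\end{theorem}

In particular, sums of squares descend along extensions of odd degree at polynomial cost.

\begin{cor}\label{cor:sos}
Let $P\in K[x][T]$ have odd degree $M$. Suppose that $f\in K[x]$ has degree at most $D$ and is congruent modulo $P(t)$ to a sum of squares of degree at most $D$ in $K[x,t]$. Then $f$ is a sum of squares of rational functions whose numerators and common denominator have degree at most $M^{O(1)}dD$.
\end{cor}

Our proofs treat all roots $r=(r_1,\dots,r_M)$ of $P$ at once, and they replace squares by the following objects.

\begin{definition}\label{def:kernel}
Let $r'$ be a second set of $M$ variables. A \emph{positive kernel} is an expression
$$\Gamma(r,r')=\sum_j h_j\,f_j(r)f_j(r'),$$
with $h_j$ as in \eqref{eq:incomp}. The polynomials $f_j$ may also involve $x$ and further parameters.
\end{definition}

Sums and products of positive kernels are positive kernels. For a permutation $\rho\in\mathfrak S_M$, we write $\rho r=(r_{\rho(1)},\dots,r_{\rho(M)})$. If $\Gamma(r,\rho r)=0$ for all $\rho$, then symmetrizing in $r$ and in $r'$ gives a vanishing weighted sum of squares of symmetric functions. This is an identity among the coefficients of $P$.

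An incompatibility that involves a root yields a kernel that vanishes when $\rho$ is an \emph{involution}, i.e., when $\rho^2=1$. These are the permutations by which complex conjugation can act. Our main technical result disposes of all other permutations. Let $V(r)=\prod_{i<j}(r_i-r_j)$.

\begin{theorem}\label{thm:kernel}
For every $M\geq2$ there is a polynomial of degree $M^{O(1)}$ of the form
$$\Phi(r,r')=V(r)^eV(r')^e+\sum_j\omega_j\,\varphi_j(r)\varphi_j(r'),$$
with $e$ even, $\omega_j\in\QQ_{>0}$ and $\varphi_j\in\QQ[r]$, such that $\Phi(r,\rho r)$ is identically zero for every $\rho\in\mathfrak S_M$ with $\rho^2\neq1$.
\end{theorem}

The remaining sections are arranged as follows. Section \ref{sec:local} gives a local criterion for a positive definite kernel of small degree to vanish on a given set. In Section \ref{sec:involutions} we check this criterion for graphs of permutations and prove Theorem \ref{thm:kernel}. Section \ref{sec:descent} turns kernels into incompatibilities and deals with multiple roots. Theorems \ref{thm:fta} and \ref{thm:real} and Corollary \ref{cor:sos} are proved in Section \ref{sec:roots}. Section \ref{sec:questions} describes the limits of the method and lists some open questions.

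\section{Positive kernels vanishing on a given set}\label{sec:local}

The kernel constructed in this section is a small perturbation of the kernel of the identity matrix, chosen to lie in a prescribed ideal. Perturbing a sum of squares subject to vanishing conditions is a method that goes back to Hilbert \cite{Hilbert}. The result is close in spirit to the theorem of Quillen and Catlin--D'Angelo on Hermitian squares \cite{Quillen,CD} and to its effective versions \cite{TY,DZ}, but we do not need these theorems.

\subsection{Approximate inverses}
By the polydisc of radius $\eta$ we mean the set where all coordinates have modulus at most $\eta$.

\begin{lemma}\label{lem:inverse}
Let $g(\xi)$ be a complex polynomial of degree at most $E$, with $g(0)=1$ and without zeros in the polydisc of radius $\eta$. For every $L$ there is a polynomial $R$ of degree at most $L$ such that
$$gR=1+\sum_{\alpha\neq0}c_\alpha\xi^\alpha,\qquad |c_\alpha|\leq2^{2E-L}(4/\eta)^{|\alpha|}.$$
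\end{lemma}

\begin{proof}
Let $\xi$ lie in the polydisc of radius $\eta/2$. Then $g(s\xi)=\prod_i(1-s/s_i)$, with at most $E$ factors and $|s_i|\geq2$. Hence $2^{-E}\leq|g(\xi)|\leq2^E$.

It follows that the homogeneous part of degree $j$ of the Taylor series of $1/g$ is bounded by $2^{E-j}$ on the polydisc of radius $\eta/4$. Let $R$ be the sum of the parts of degree at most $L$. Then $|gR-1|\leq2^{2E-L}$ on this polydisc, and Cauchy's estimates give the claim.
\end{proof}

\subsection{From local equations to a positive definite kernel}
We represent points of $\PP^1(\CC)$ by unit vectors $w=(p,q)\in\CC^2$, with affine value $p/q$, and we put $w^\perp=(-\bar q,\bar p)$. The chordal metric is $\dist(w,w')=|w\wedge w'|$, where $\wedge$ denotes the determinant.

Let $X=(\PP^1)^m$, and denote points of $X\times X$ by $(u,u')$. A \emph{form} is a polynomial that is homogeneous in each of the $2m$ vectors $u_i,u_i'$. For $w\in X(\CC)$, the \emph{$\eta$-neighborhood} of $(w,\bar w)$ consists of the points
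\begin{equation}\label{eq:chart}
u_i=w_i+\xi_iw_i^\perp,\qquad u_i'=\overline{w_i}+\xi_i'\,\overline{w_i^\perp},\qquad|\xi_i|,|\xi_i'|\leq\eta.
\end{equation}

Let $\mathcal P_k$ be the space of complex polynomials in $u$ that are homogeneous of degree $k$ in each $u_i$. We equip it with the $U(2)^m$-invariant inner product in which the monomials are orthogonal and the monomial $\prod_i p_i^{\alpha_i}q_i^{k-\alpha_i}$ has squared norm $\prod_i\binom{k}{\alpha_i}^{-1}$. Let $b(u)$ be the column vector of the $(k+1)^m$ normalized monomials.

\begin{prop}\label{prop:local}
Let $Y\subset X(\RR)\times X(\RR)$ and $0<\eta\leq1$. Suppose that for every $w\in X(\CC)$ there is a complex form $Q_w$ of total degree at most $m$ that vanishes on $Y$ and has no zero in the $\eta$-neighborhood of $(w,\bar w)$. Let $k\geq(100m/\eta)^4$. Then there is a real symmetric positive definite matrix $G$ such that
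$$b(u)^TG\,b(u')=0\qquad\text{for all }(u,u')\in Y.$$
\end{prop}

\begin{proof}
Replace $Q_w(u,u')$ by $Q_w(u,u')\,\overline{Q_w(\bar u',\bar u)}$. This form has degree at most $2m$ and still has no zero in the $\eta$-neighborhood. It vanishes both on $Y$ and on the transposed set $Y^T=\{(u',u)\mid(u,u')\in Y\}$.

Put $L=\lceil m\log_2(k+1)\rceil+6m+1$. Since $k\geq10^8$, we have $10+\log_2(k+1)\leq\sqrt k$, and therefore
\begin{equation}\label{eq:k}
2m+L\leq m\sqrt k\leq\eta^2k/64.
\end{equation}

Fix $w$. Write $Q_w$ in the coordinates \eqref{eq:chart}, scale it to have constant term $1$, and apply Lemma \ref{lem:inverse}. This gives a multiple
$$1+\sum_{(\alpha,\beta)\neq0}c_{\alpha\beta}\,\xi^\alpha\xi'^\beta,\qquad|c_{\alpha\beta}|\leq2^{4m-L}(4/\eta)^{|\alpha|+|\beta|},$$
of degree at most $2m+L$. Since $2m+L\leq k$, its homogenization to degree $k$ in each $u_i$ and each $u_i'$ is divisible by $Q_w$. It equals $b(u)^TG_w\,b(u')$, where
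$$G_w=v_0v_0^*+\sum_{(\alpha,\beta)\neq0}c_{\alpha\beta}\,v_\alpha v_\beta^*$$
and $v_\alpha=v_\alpha(w)$ is the coefficient vector of $\prod_i\langle u_i,w_i\rangle^{k-\alpha_i}\langle u_i,w_i^\perp\rangle^{\alpha_i}\in\mathcal P_k$.

By unitary invariance, the inequality $\binom kj\geq(k/j)^j$, and \eqref{eq:k}, every $\alpha$ that occurs satisfies
$$\|v_\alpha\|^2=\prod_i\binom{k}{\alpha_i}^{-1}\leq\Big(\frac{2m+L}{k}\Big)^{|\alpha|}\leq(\eta/8)^{2|\alpha|}.$$
In the operator norm we obtain
\begin{equation}\label{eq:error}
\|G_w-v_0v_0^*\|\leq2^{4m-L}\sum_{\alpha,\beta}2^{-|\alpha|-|\beta|}\leq2^{6m-L}<(k+1)^{-m}.
\end{equation}

The group $U(2)^m$ acts irreducibly on $\mathcal P_k$, and the projections $v_0(w)v_0(w)^*$ form one orbit. By Schur's lemma their average is $(k+1)^{-m}I$. The orbit is compact, so this matrix is also a finite convex combination of these projections.

Let $G'$ be the same convex combination of the matrices $G_w$. By \eqref{eq:error}, $\|G'-(k+1)^{-m}I\|<(k+1)^{-m}$. Hence $G=\frac12\re(G'+G'^T)$ is positive definite. The form $b(u)^TG'b(u')$ vanishes on $Y$ and on $Y^T$, and both sets consist of real points. Therefore $b(u)^TG\,b(u')$ vanishes on $Y$.
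\end{proof}

\section{A kernel that singles out involutions}\label{sec:involutions}

In this section we prove Theorem \ref{thm:kernel}. For $M=2$ we may take $\Phi=1$ and $e=0$, so we assume $M\geq3$. The smallest case shows what kind of identity we are looking for.

\begin{example}
Let $M=3$, and let $y=(y_1,y_2)$ be orthonormal coordinates of the projection of $r$ to the plane $r_1+r_2+r_3=0$. A $3$-cycle rotates this plane by $\pm2\pi/3$. Hence the positive kernel
$$|y|^2|y'|^2+2(y_1^2-y_2^2)(y_1'^2-y_2'^2)+8y_1y_2y_1'y_2'=4\langle y,y'\rangle^2-|y|^2|y'|^2$$
vanishes on the graphs of both $3$-cycles.
\end{example}

There are too many cycles to multiply such kernels over all of them. Instead, we sort the permutations into polynomially many classes according to five consecutive points of an orbit, and we treat each class by a single kernel.

\subsection{Equations for a class of permutations}
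Fix indices $a_0,\dots,a_4\in\{1,\dots,M\}$ with $a_j\neq a_{j+2}$ for $j=0,1,2$. Call $\rho$ \emph{admissible} if $\rho(a_j)=a_{j+1}$ for $0\leq j\leq3$. Put $\Delta_j=r_{a_{j+2}}-r_{a_j}$ and
\begin{equation}\label{eq:coords}
y_{j,i}=(r_i-r_{a_j}:\Delta_j)\quad(0\leq j\leq2,\ 1\leq i\leq M),\qquad\lambda_j=(\Delta_{j+1}:\Delta_j)\quad(j=0,1).
\end{equation}
These ratios define a point $u(r)\in X=(\PP^1)^m$, where $m=3M+2$. Let
$$Y=\{(u(r),u(\rho r))\mid\rho\text{ admissible},\ r\in\RR^M\text{ with distinct entries}\}.$$

For $r'=\rho r$ we have $\Delta_0(r')=\Delta_1(r)$ and $\Delta_1(r')=\Delta_2(r)$. Hence every $(u,u')\in Y$ satisfies the following relations, where primes refer to the coordinates of $u'$:
\begin{align}
&\lambda_0'=\lambda_1,\qquad y_{0,a_2}=1,\qquad y_{2,a_2}=0,\qquad y_{0,i}=1+\lambda_0\lambda_1y_{2,i}\quad(1\leq i\leq M),\label{eq:rel}\\
&\{y_{j,1}',\dots,y_{j,M}'\}=\{y_{j+1,1},\dots,y_{j+1,M}\}\quad\text{as multisets, for }j=0,1.\label{eq:multi}
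\end{align}

These relations cannot hold when $u'=\bar u$. For finite values they would say that the map $y\mapsto1+|\lambda_0|^2y$ permutes a finite multiset containing $0$, whereas the orbit of $0$ never returns. We need a quantitative form of this observation. Set
$$\delta=10^{-4}M^{-4},\qquad\eta=\frac{\delta}{100M}.$$

\begin{lemma}\label{lem:match}
Let $v_1,\dots,v_M,v_1',\dots,v_M'\in\PP^1(\CC)$. At least one of the following holds.
\begin{itemize}
\item[(i)] There is a permutation $\pi$ with $\dist(v_i',v_{\pi(i)})\leq4M\delta$ for all $i$.
\item[(ii)] There is a form of total degree $2M$ in $2M$ points of $\PP^1$ that vanishes whenever the first $M$ points and the last $M$ points agree as multisets, and that has no zero at $(v_i+\xi_iv_i^\perp,\ v_i'+\xi_i'v_i'^\perp)_i$ for $|\xi_i|,|\xi_i'|\leq\eta$.
\end{itemize}
\end{lemma}

\begin{proof}
Consider the binary forms $F(z)=\prod_iz\wedge v_i$ and $\tilde F(z)=\prod_iz\wedge v_i'$. Let $\Omega\subset\PP^1(\CC)$ be the set of points at distance at least $\delta$ from all $v_i$ and $v_i'$. It is not empty. For $z_1,z_2\in\Omega$ put
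$$\vartheta=\frac{F(z_1)\tilde F(z_2)}{F(z_2)\tilde F(z_1)}.$$

Suppose that $|\vartheta-1|>1/2$ for some $z_1,z_2$. The perturbations in (ii) change each of the $4M$ linear factors in $\vartheta$ by a relative error of at most $\eta/\delta=1/(100M)$. So they cannot make $\vartheta$ equal to $1$. Hence $F(z_1)\tilde F(z_2)-F(z_2)\tilde F(z_1)$, regarded as a form in the $2M$ points, satisfies (ii).

Otherwise there is a constant $c\neq0$ with $|F-c\tilde F|<|c\tilde F|$ on $\Omega$. Then no form on the segment from $F$ to $c\tilde F$ has a zero in $\Omega$. By continuity of roots, each connected component of the complement of $\Omega$ contains equally many $v_i$ and $v_i'$. Such a component is a union of at most $2M$ discs of radius $\delta$, so its diameter is at most $4M\delta$. This gives (i).
\end{proof}

\begin{prop}\label{prop:far}
The set $Y$ satisfies the hypothesis of Proposition \ref{prop:local} with $\eta=10^{-6}M^{-5}$.
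\end{prop}

\begin{proof}
Let $w\in X(\CC)$, and suppose that no suitable form $Q_w$ exists. We denote the coordinates of $w$ by $y_{j,i}$ and $\lambda_j$, and we choose unit vectors
$$y_{0,i}=(p_i,q_i),\qquad y_{2,i}=(\tilde p_i,\tilde q_i),\qquad\lambda_j=(\alpha_j,\beta_j).$$

After clearing denominators, each relation in \eqref{eq:rel} is a multilinear form in at most four vectors, bounded by $3$ on unit vectors. On the $\eta$-neighborhood of $(w,\bar w)$ it differs from its value at the center by at most $3((1+\eta)^4-1)<\delta$. It has a zero there by assumption, so its value at the center has modulus at most $\delta$. Thus
$$|\bar\lambda_0\wedge\lambda_1|,\quad|p_{a_2}-q_{a_2}|,\quad|\tilde p_{a_2}|,\quad|\beta_0\beta_1(p_i-q_i)\tilde q_i-\alpha_0\alpha_1\tilde p_iq_i|\ \leq\ \delta.$$
After changing the phase of $\lambda_1$, we may assume $\|\lambda_1-\bar\lambda_0\|\leq2\delta$. With $A=|\alpha_0|^2$ and $B=|\beta_0|^2=1-A$, we get
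\begin{equation}\label{eq:AB}
|B(p_i-q_i)\tilde q_i-A\tilde p_iq_i|\leq6\delta\qquad(1\leq i\leq M).
\end{equation}

Next apply Lemma \ref{lem:match} to the points $y_{j+1,i}$ and $\overline{y_{j,i}}$, for $j=0$ and for $j=1$. By \eqref{eq:multi}, alternative (ii) would provide a form $Q_w$. So (i) holds twice, and there is a permutation $\pi$ with
\begin{equation}\label{eq:pi}
\dist(y_{0,i},y_{2,\pi(i)})\leq8M\delta\qquad(1\leq i\leq M).
\end{equation}

We now pass to affine values. We will use that
\begin{equation}\label{eq:affine}
|\zeta|\leq3M\ \text{ and }\ \dist(y,\zeta)\leq44M\delta\qquad\text{imply}\qquad|y-\zeta|\leq\frac1{10M}.
\end{equation}
Indeed, let $R=(1+|\zeta|^2)^{1/2}\leq\sqrt{10}\,M$. Then $y$ is finite and $|y-\zeta|\leq44M\delta\,R\,(R+|y-\zeta|)$. Hence $|y-\zeta|\leq88M\delta R^2\leq880M^3\delta$.

Suppose first that $B\geq1/2$, and put $\theta=A/B\in[0,1]$. If $|y_{2,i}|\leq2M$, then $|\tilde q_i|\geq1/(3M)$, and \eqref{eq:AB} gives $\dist(y_{0,i},1+\theta y_{2,i})\leq36M\delta$. By \eqref{eq:pi} and \eqref{eq:affine},
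$$|y_{2,\pi(i)}-(1+\theta y_{2,i})|\leq\frac1{10M}.$$
We have $|y_{2,a_2}|\leq2\delta$. By induction, for $1\leq s\leq M$ the value $y_{2,\pi^s(a_2)}$ lies within $2\delta+s/(10M)\leq1/5$ of $1+\theta+\dots+\theta^{s-1}\in[1,M]$. But $\pi^s(a_2)=a_2$ for one of these $s$, which is a contradiction.

Suppose now that $A\geq1/2$, and put $\theta=B/A\in[0,1]$. In the same way, $|y_{0,i}|\leq2M$ implies
$$|y_{0,\pi^{-1}(i)}-\theta(y_{0,i}-1)|\leq\frac1{10M}.$$
We have $|y_{0,a_2}-1|\leq2\delta$. So for $1\leq s\leq M$ the value $y_{0,\pi^{-s}(a_2)}$ lies within $1/5$ of $-(\theta+\dots+\theta^{s-1})\in[-M,0]$. Again the orbit of $a_2$ cannot close.
\end{proof}

\subsection{Construction of the kernel}

\begin{proof}[Proof of Theorem \ref{thm:kernel}]
Fix a tuple $(a_0,\dots,a_4)$ as above. By Propositions \ref{prop:local} and \ref{prop:far}, there is a positive definite matrix, indexed by the monomials of $\mathcal P_k$ with $k=M^{O(1)}$, whose kernel vanishes on $Y$. Substitute the homogeneous coordinates \eqref{eq:coords}. The result is a polynomial in $(r,r')$ of degree $2mk$ that vanishes identically at $r'=\rho r$ for each admissible $\rho$.

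In the basis of unnormalized monomials, this vanishing is a system of linear equations over $\QQ$ for the matrix. Positive definiteness is an open condition, so we may take the matrix to be rational. It stays positive definite when one diagonal entry is lowered slightly. We do this for the monomial in the second homogeneous coordinates, which becomes a product of powers of $\Delta_0,\Delta_1,\Delta_2$. Diagonalizing the remaining matrix over $\QQ$, we obtain a positive kernel with a summand $\omega\,\mu(r)\mu(r')$, where $\omega>0$ and $\mu$ is a product of $mk$ nonzero differences $r_i-r_j$.

If $\rho^2\neq1$, choose $a_0$ with $\rho^2(a_0)\neq a_0$ and put $a_j=\rho^j(a_0)$. Then $a_j\neq a_{j+2}$, and $\rho$ is admissible for this tuple. Hence the product of our kernels over the at most $M^5$ tuples vanishes at $r'=\rho r$ for all such $\rho$.

The product again has a summand $\omega\,\mu(r)\mu(r')$, where $\mu$ is now a product of $M^{O(1)}$ differences. So $\mu$ divides $V^e$ for an even $e=M^{O(1)}$. Multiplying by $\omega^{-1}(V^e/\mu)(r)\,(V^e/\mu)(r')$ gives $\Phi$.
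\end{proof}

\section{From kernels to incompatibilities}\label{sec:descent}

In this section $\HH$ contains no equations and $P\in K[x][T]$. The letters $S$ and $h_j$ keep their meaning from \eqref{eq:incomp}.

Symmetrizing a positive kernel gives an identity in which $S$ is multiplied by a power of the discriminant of $P$. Such an identity says nothing where $P$ has a multiple root. We therefore work with $P-\varepsilon^2$, for a new variable $\varepsilon$, and we begin by showing how to remove this variable.

\subsection{Removing the perturbation}

\begin{lemma}\label{lem:eps}
Let $U\in K[x,\varepsilon]$ have degree $\nu$ in $\varepsilon$, with leading coefficient in $K\setminus\{0\}$, and let $q=2\nu+2$. Suppose that
$$SU^2+\sum_jh_jF_j(x,\varepsilon)^2\equiv0\pmod{\varepsilon^q},$$
where all summands have degree at most $L$ in $x$. Then $\HH$ has an incompatibility of degree at most $5qL$.
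\end{lemma}

\begin{proof}
Reduce each $F_j$ modulo $\varepsilon^q$. The left side then equals $\varepsilon^q$ times a polynomial of degree less than $q$ in $\varepsilon$.

Let $\theta$ be a new variable. The finite difference $\sum_{i=0}^\nu(-1)^i\binom\nu iU(x,i\theta)$ is a nonzero constant times $\theta^\nu$. By Lagrange's identity, $\sum_{i=0}^\nu U(x,i\theta)^2$ is therefore a positive multiple of $\theta^{2\nu}$ plus a sum of squares of linear combinations of the $U(x,i\theta)$. Substitute $\varepsilon=i\theta$, sum over $i$, and rescale. This gives
\begin{equation}\label{eq:theta}
S\theta^{2\nu}+\sum_jh_j\tilde F_j(x,\theta)^2=\theta^{2\nu+2}\sum_{l=0}^{q-1}E_l(x)\theta^l.
\end{equation}
Here we have enlarged the list of the $h_j$ and used that $S$ is a square. All summands still have degree at most $L$ in $x$, and the $\tilde F_j$ have degree less than $q$ in $\theta$.

If $f\in K[x]$ has degree at most $2s$, then $c(1+|x|^2)^s-f$ is a sum of squares for all sufficiently large $c\in K$. Hence we can choose $W=c(1+|x|^2)^L$ such that
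$$\sigma_l=\frac1{2q}W^{l+2}-S^{l+1}E_l$$
is a sum of squares for $0\leq l<q$. Substitute $\theta=S/W$ in \eqref{eq:theta} and multiply by $W^{2q}$. Since $2q-2\nu=q+2$, we obtain the polynomial identity
$$S^{2\nu+1}\Big(\frac12W^{q+2}+\sum_{l=0}^{q-1}W^{q-l}\sigma_l\Big)+\sum_jh_j\big(W^q\tilde F_j(x,S/W)\big)^2=0.$$
The expression in the large parentheses is a positive constant plus a sum of squares. After dividing by this constant, we have an incompatibility of $\HH$. Its summands have degree at most $5qL$.
\end{proof}

\subsection{Symmetrization}
Let $J\subset K[x,r]$ be the ideal generated by the coefficients of $P(T)-\prod_i(T-r_i)$. Let $J_\varepsilon\subset K[x,\varepsilon,r]$ be the corresponding ideal for $P(T)-\varepsilon^2$. Then $J\subset J_\varepsilon+(\varepsilon)$.

We give each $x_i$ weight $1$, each $r_i$ and $r_i'$ weight $d$, and $\varepsilon$ weight $0$. The \emph{weight} of a positive kernel is the largest weighted degree of a summand.

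\begin{prop}\label{prop:descent}
Let $\Gamma=S+\sum_jh_jf_j(x,r)f_j(x,r')$ be a positive kernel of weight at most $N$, where $N\geq d$. Suppose that one of the following holds.
\begin{itemize}
\item[(i)] $\Gamma(r,\tau r)\in J$ for every involution $\tau\in\mathfrak S_M$, including the identity.
\item[(ii)] For some $s\in\{\pm1\}$ there is a representation $-s\disc(P-\varepsilon^2)=\sum_jh_jg_j(x,\varepsilon)^2$ of weight at most $N$, and $\Gamma(r,\tau r)\in J$ for every involution $\tau$ of sign $-s$.
\end{itemize}
Then $\HH$ has an incompatibility of degree at most $M^{O(1)}N$.
\end{prop}

\begin{proof}
Let $\Phi$ be as in Theorem \ref{thm:kernel}. In case (i) put $\Phi_1=\Phi$. In case (ii) put $\Phi_1=\Phi\,\Theta^2$, where
$$\Theta(r,r')=V(r)V(r')-s\disc(P-\varepsilon^2).$$
This is a positive kernel. Since $V(r)^2\equiv\disc(P-\varepsilon^2)$ modulo $J_\varepsilon$, we have $\Theta(r,\tau r)\in J_\varepsilon$ for all $\tau$ of sign $s$.

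In both cases $\Phi_1$ has a summand $V(r)^eV(r')^e$ with an even $e=M^{O(1)}$. Set $\nu=e(M-1)$ and $q=2\nu+2$, and write
$$\Psi=\Phi_1\Gamma^q=S^qV(r)^eV(r')^e+\sum_jh_j\psi_j(r)\psi_j(r').$$
This positive kernel has weight $M^{O(1)}N$. For every $\rho\in\mathfrak S_M$ we have $\Psi(r,\rho r)\in J_\varepsilon+(\varepsilon^q)$. This ideal is stable under permutations of $r$, so it contains $\Psi(\sigma r,\rho r)$ for all $\sigma$ and $\rho$. Averaging over $\sigma$ and $\rho$ yields
\begin{equation}\label{eq:avg}
S^qV(r)^{2e}+\sum_jh_j\Big(\frac1{M!}\sum_{\sigma}\psi_j(\sigma r)\Big)^2\in J_\varepsilon+(\varepsilon^q).
\end{equation}

A polynomial that is symmetric in $r$ is a polynomial in the elementary symmetric functions. Modulo $J_\varepsilon$ it is therefore congruent to an element of $K[x,\varepsilon]$, whose degree in $x$ is at most the original weight. In particular, $V^e$ is congruent to $U=\disc(P-\varepsilon^2)^{e/2}$. The discriminant of $P-c$ has degree $M-1$ in $c$, with leading coefficient $\pm M^M$. So $U$ has degree $\nu$ in $\varepsilon$, and its leading coefficient is a nonzero constant.

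The splitting algebra $K[x,\varepsilon,r]/J_\varepsilon$ is a free $K[x,\varepsilon]$-module with a basis containing $1$. Hence an element of $K[x,\varepsilon]$ that lies in $J_\varepsilon+(\varepsilon^q)$ is divisible by $\varepsilon^q$. Thus \eqref{eq:avg} becomes
$$S^qU^2+\sum_jh_jF_j(x,\varepsilon)^2\equiv0\pmod{\varepsilon^q},$$
with summands of degree $M^{O(1)}N$ in $x$. Lemma \ref{lem:eps} finishes the proof.
\end{proof}

\section{Complex roots and real roots}\label{sec:roots}

It remains to construct the kernels $\Gamma$ required by Proposition \ref{prop:descent}.

We may assume that $\HH$ has no equations. Indeed, replace each condition $p=0$ by $p\geq0$ and $-p\geq0$. The identity $4up=p(u+1)^2-p(u-1)^2$ converts the given incompatibility and at most doubles its degree. Conversely, an incompatibility of the new system is one of the old system, because every summand that contains a factor $\pm p$ is a multiple of $p$.

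We give the variables $a$, $b$, $t$ weight $d$, so the given incompatibility has weight at most $2dD$.

\subsection{Complex roots}

\begin{proof}[Proof of Theorem \ref{thm:fta}]
We first reduce to real coefficients. Write $P(a+\mathrm ib)=P_1+\mathrm iP_2$, and write the given incompatibility as $S+\Sigma=u_1P_1+u_2P_2$, where $\Sigma=\sum h_jf_j^2$. Then
$$(S+\Sigma)^2+(u_1P_2-u_2P_1)^2=(u_1^2+u_2^2)\,|P(a+\mathrm ib)|^2.$$
Multiply this identity by its image under $b\mapsto-b$. Since
$$|P(a+\mathrm ib)|^2\,|P(a-\mathrm ib)|^2=|(P\bar P)(a+\mathrm ib)|^2,$$
the result is an incompatibility of the same type for the real monic polynomial $P\bar P$. This polynomial has degree $2M$ and coefficients of degree at most $2d$, and the weight of the new identity is $M^{O(1)}dD$.

So assume that $P$ is real and that $S+\sum_jh_jf_j(x,a,b)^2\in(P_1,P_2)$. For $1\leq k\leq M$ substitute
$$a=\frac{r_1+r_k}2,\qquad b=\frac{r_1-r_k}{2\mathrm i}.$$
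Then $P_1$ and $P_2$ become linear combinations of $P(r_1),P(r_k)\in J$. The polynomial $f_j$ becomes $g_j+\mathrm i\tilde g_j$ with $g_j,\tilde g_j\in K[x,r_1,r_k]$. Here $g_j$ comes from the even powers of $b$ and is symmetric in $r_1,r_k$, while $\tilde g_j$ comes from the odd powers and is antisymmetric. For $k=1$ we have $\tilde g_j=0$. Taking real parts gives
$$S+\sum_jh_j(g_j^2-\tilde g_j^2)\in J.$$

Consider the positive kernel
$$\Gamma_k=S+\sum_jh_j\big(g_j(r)g_j(r')+\tilde g_j(r)\tilde g_j(r')\big).$$
If $\tau$ is an involution with $\tau(1)=k$, then $\tau(k)=1$, and hence $\Gamma_k(r,\tau r)\in J$. So $\Gamma=\Gamma_1\cdots\Gamma_M$ satisfies condition (i) of Proposition \ref{prop:descent}, and its weight is $M^{O(1)}dD$.
\end{proof}

\subsection{Real roots}
An incompatibility of $\HH$, $P(t)=0$ says that $S+\sum_jh_jf_j(x,t)^2$ is divisible by $P(t)$. It gives the positive kernel
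\begin{equation}\label{eq:fix}
\Gamma_{\mathrm{fix}}=\prod_{i=1}^M\Big(S+\sum_jh_jf_j(x,r_i)f_j(x,r_i')\Big),
\end{equation}
and $\Gamma_{\mathrm{fix}}(r,\tau r)\in J$ whenever $\tau$ has a fixed point. In each part of Theorem \ref{thm:real} we therefore only have to deal with involutions without fixed points.

\begin{proof}[Proof of Theorem \ref{thm:real}]
(i) If $M$ is odd, there are no such involutions. Proposition \ref{prop:descent}(i) applies to $\Gamma_{\mathrm{fix}}$.

(ii) Substituting $t^2$ for $t$ gives an incompatibility of $\HH$, $\tilde P(t)=0$, where $\tilde P(T)=P(T^2)$ has degree $2M$. Form the kernel \eqref{eq:fix} for $\tilde P$. Grouping the roots of $\tilde P-\varepsilon^2$ into opposite pairs shows that
$$-(-1)^M\disc(\tilde P-\varepsilon^2)=4^M\big(\varepsilon^2-P(0)\big)\disc(P-\varepsilon^2)^2.$$
Since $-P(0)\in\HH_\geq$, this is a representation as in Proposition \ref{prop:descent}(ii), with $s=(-1)^M$ and weight $M^{O(1)}d$. An involution in $\mathfrak S_{2M}$ without fixed points has sign $(-1)^M$. So every involution of sign $-s$ has a fixed point, and the proposition applies.

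(iii) Let $I$ be the set of the given indices, so that $|I|>M/2$. For $j\in I$, the polynomial $\kappa_j=H_{j-1}H_j$ belongs to both $\HH_\geq$ and $\HH_\neq$.

Let $w_j(T)$ be the determinant of the matrix obtained from $(s_{k+l})_{0\leq k,l<j}$ by replacing its last row with $(1,T,\dots,T^{j-1})$. The coefficient of $T^{j-1}$ in $w_j$ is $H_{j-1}$. Modulo $J$, the sum $\sum_iw_j(r_i)r_i^l$ equals $0$ for $l<j-1$ and equals $H_j$ for $l=j-1$. Hence the $M\times|I|$ matrix $W(r)=(w_j(r_i))$ satisfies
$$W(r)^TW(r)\equiv\operatorname{diag}(\kappa_j)_{j\in I}\pmod J.$$
Define
$$\Gamma_0=\Big(\prod_{j\in I}\kappa_j\Big)\det\Big(\operatorname{diag}(\kappa_j)_{j\in I}+W(r)^TW(r')\Big).$$
Expand the determinant in the principal minors of $W(r)^TW(r')$ and apply the Cauchy--Binet formula to each of them. This shows that $\Gamma_0$ is a positive kernel of weight $M^{O(1)}d$ with the summand $\prod_{j\in I}\kappa_j^2$.

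Let $\tau$ be an involution without fixed points. At $r'=\tau r$, the matrix in the determinant is congruent modulo $J$ to $W(r)^T\big(W(r)+W(\tau r)\big)$. The rows $i$ and $\tau(i)$ of the second factor agree for every $i$, so its rank is at most $M/2<|I|$. Thus $\Gamma_0(r,\tau r)\in J$. Proposition \ref{prop:descent}(i) now applies to $\Gamma_0\Gamma_{\mathrm{fix}}$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:sos}]
We may assume $f\neq0$. Let $\HH$ be the system $f\neq0$, $-f\geq0$. If $f\equiv\sigma$ modulo $P(t)$ for a sum of squares $\sigma$, then $f^2+(-f)\sigma$ is divisible by $P(t)$. This is an incompatibility of $\HH$, $P(t)=0$ of degree at most $2D$.

Theorem \ref{thm:real}(i) gives an identity $f^{2l}+\sigma_0=f\sigma_1$ of degree $M^{O(1)}dD$, with sums of squares $\sigma_0,\sigma_1\in K[x]$. The left side is not zero, so $\sigma_1\neq0$ and $f=(f^{2l}+\sigma_0)\sigma_1/\sigma_1^2$.
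\end{proof}

\section{Limits of the method and open questions}\label{sec:questions}

We have made no attempt to optimize the exponent. The estimates of Sections \ref{sec:local} and \ref{sec:involutions} give a kernel $\Phi$ of degree $O(M^{32})$, which is surely far from the truth.

Our theorems remove one root of a monic polynomial. Applying them repeatedly removes several roots, but the losses multiply. So we do not obtain a polynomial bound for an incompatibility that uses all $M$ roots at once. The obstacle is visible in Section \ref{sec:roots}. There, $M$ kernels suffice to cover the involutions, whereas a certificate involving all roots gives a separate kernel for each involution. Nor do we obtain a bound for Hilbert's 17th problem that is polynomial in the number of variables.

\begin{question}
The following problems remain.
\begin{itemize}
\item[(i)] What is the least degree of a nonzero positive kernel in $\QQ[r,r']$ that vanishes at $r'=\rho r$ for all $\rho\in\mathfrak S_M$ with $\rho^2\neq1$?
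\item[(ii)] What is the true dependence on $M$ in Theorems \ref{thm:fta} and \ref{thm:real}?
\item[(iii)] Can a complete factorization of $P$ into real linear and quadratic factors be removed from an incompatibility at a cost that is polynomial in $M$?
\end{itemize}
\end{question}

\end{document}
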